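# A short, unconditional proof of the isomorphism theorem for N=1 supergeometric vertex operator superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron proved that N=1 supergeometric vertex operator superalgebras and N=1 Neveu–Schwarz vertex operator superalgebras form isomorphic categories, assuming that a certain projective factor converges. We give a short proof of this theorem and of the convergence assumption. The sewing axiom follows, for all superspheres at once, from a single computation.

## 1. Introduction

Definitions are recalled in §2.

**Theorem.**

(a) *If two superspheres with tubes can be sewn, the series $\Gamma(s)$ of the sewing has radius of convergence greater than $1$.*

(b) *For every $c\in\mathbb C$, the category of N=1 supergeometric vertex operator superalgebras (SG-VOSAs) of central charge $c$ is isomorphic to the category of N=1 Neveu–Schwarz vertex operator superalgebras (NS-VOSAs) of central charge $c$, with or without odd formal variables.*

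**Previous results.** Huang [H] proved the non-super analogue, using the determinant line bundle to control the projective factor. Barron [B1, Theorem 8.1] proved (b) assuming that $e^{c\Gamma(s)}$ converges absolutely at $s=1$. This convergence was announced in [B0] but is left as Conjecture 3.5 in [B1].

Barron's proof rests on her memoir [B2]. It verifies the sewing axiom in eight steps, using two auxiliary families of series $\Theta^{(1)},\Theta^{(2)}$ and a convergence theorem for double sewings. The converse uses a bracket on a tangent space of the moduli space. I know of no other proof of (b), and of no proof of the conjecture. Bruegmann [Br] treats a simplified version of Huang's theorem without the Virasoro algebra. Gui [G] proves convergence of sewing in all genera for ordinary vertex operator algebras satisfying finiteness conditions.

**What is new.**

1. One computation, (13), proves the sewing axiom. It needs no special cases, induction on punctures, $\Theta$-series or double sewings.
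2. Identity (7) writes $(s\partial_s)^2\Gamma$ as a contour integral. This proves Barron's conjecture and makes the theorem unconditional.
3. In the converse, superspheres with nilpotent parameters form a group. This gives the Neveu–Schwarz relations and the exponential formula for coordinate changes together.

**Inputs and credit.** We take only definitions from Barron's papers. Besides the Baker–Campbell–Hausdorff (BCH) formula and classical function theory, we use one result, and only for families of ordinary Riemann spheres.

> **Fischer–Grauert theorem** [FG]. A proper holomorphic submersion of complex manifolds whose fibres are connected and mutually biholomorphic is locally holomorphically trivial.

Huang and Barron also use this theorem. Several other known ideas are reproved in the form we need: factorization of exponentials [BHL], lifting a uniformization through nilpotents [CR], the change of coordinates formula [H, B3, He], and the residue form of the Jacobi identity [FLM]. Differentiating in the sewing parameter to isolate a projective term is familiar from conformal blocks [G].

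## 2. Definitions

### 2.1. Coordinates

Let $\Lambda=\bigcup_L\Lambda_L$ be the complex Grassmann algebra on generators $\zeta_1,\zeta_2,\dots$, and let $\mathfrak m$ be the ideal they generate. The *body* of an object is its reduction modulo $\mathfrak m$. We use the Koszul sign rule throughout.

Write $X=(x,\varphi)$ for an even and an odd variable, and put $D=\partial_\varphi+\varphi\partial_x$. Holomorphic functions $u_0(x)+\varphi u_1(x)$ are evaluated at $\Lambda$-points $Z=(z,\theta)$ by Taylor expansion about the body of $z$. Domains, absolute values and injectivity always refer to bodies. On a connected domain such a function has coefficients in one $\Lambda_L$, since countably many nonzero holomorphic functions are simultaneously nonzero somewhere.

A map $F=(\tilde x,\tilde\varphi)$ is *superconformal* if $D\tilde x=\tilde\varphi D\tilde\varphi$. We write composition as juxtaposition and put $F^*u=u\circ F$, so that $(FH)^*=H^*F^*$. The translations and dilations are
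$$\sigma_Z(X)=(x-z-\varphi\theta,\ \varphi-\theta),\qquad \Delta_a(X)=(a^2x,\ a\varphi).$$
The operator $\sigma_Z^*$ commutes with $D$, and $\sigma_W\sigma_Z=\sigma_{\sigma_Z^{-1}(W)}$.

The Neveu–Schwarz algebra $\mathfrak{ns}$ has a central element $d$ and *modes* $e_n=L_n$ ($n\in\mathbb Z$) and $e_r=G_r$ ($r\in\mathbb Z+\frac12$), with
$$[L_m,L_n]=(m-n)L_{m+n}+\tfrac{m^3-m}{12}\delta_{m+n,0}\,d,\qquad [L_n,G_r]=(\tfrac n2-r)G_{n+r},$$
$$[G_r,G_t]=2L_{r+t}+\tfrac13(r^2-\tfrac14)\delta_{r+t,0}\,d.$$
For an even function $k=\alpha(x)+2\varphi\mu(x)$, with $\alpha=\sum\alpha_nx^{n+1}$ and $\mu=\sum\mu_rx^{r+1/2}$, put $T(k)=\sum\alpha_nL_n+\sum\mu_rG_r$. The algebra acts on functions by
$$T(k)\mapsto-k\partial_x-\tfrac12(Dk)D,\qquad d\mapsto0. \tag{1}$$
We also write $T(k)$ for this vector field on any domain. Then $\sigma_Z^*=e^{zL_{-1}+\theta G_{-1/2}}$ and $\Delta_a^*=a^{-2L_0}$. If $\deg x=1$ and $\deg\varphi=\frac12$, the mode $e_j$ raises degree by $j$.

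We use three elementary facts.

**(A)** *Suppose $F^*-1$ is nilpotent, strictly raises degree, or strictly lowers degree. Then $F$ is superconformal if and only if $F^*=e^{T(k)}$ for some $k$.*

Superconformality says that $\operatorname{Ad}F^*$ preserves the multiples of $D$. This is equivalent to the same property of $\operatorname{ad}\log F^*$. Write $\log F^*=-k\partial_x-\kappa D$ and use $[D,k\partial_x+\kappa D]=(Dk-2\kappa)\partial_x+(D\kappa)D$.

**(B)** *If a complete, positively filtered Lie algebra is a filtered direct sum $\mathfrak a\oplus\mathfrak b$, every element of its BCH group is uniquely $e^\xi e^\eta$ with $\xi\in\mathfrak a$, $\eta\in\mathfrak b$.*

Since $\log(e^\xi e^\eta)=\xi+\eta+\text{brackets}$, one solves order by order.

**(C)** *A polynomial over $\Lambda$ that vanishes whenever its even and odd variables lie in $\mathfrak m$ is zero.*

Rescale the variables by complex numbers to separate the monomials, then substitute expressions in unused generators.

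The *low terms* of a map $(\tilde x,\tilde\varphi)$ are those of degree $<1$ in $\tilde x$ and of degree $<\frac12$ in $\tilde\varphi$. An invertible superconformal germ $h$ fixing $0$ has no low terms, and its leading part is a dilation. A superconformal germ $g$ at $\infty$ is *normalized* if $g(X)-X$ has only low terms. By (A),
$$h^*=e^{-A}a^{-2L_0},\qquad g^*=e^{B},\qquad A=\sum_{j>0}A_je_j,\quad B=\sum_{j>0}B_je_{-j}.$$
The *parameters* $A_j,B_j$ are polynomials in $a^{-1}$ and the coefficients of the germs.

Let $V=\bigoplus_{k\in\frac12\mathbb Z}V_k$ be an $\mathfrak{ns}$-module graded by $L_0$, with weights bounded below, and put $\overline V=\prod V_k$. The same expressions define $R(h)=e^{-A}a^{-2L_0}$ on $V$ and $R(g)=e^B$ on $\overline V$. The element $d$ does not occur in brackets among the negative modes, or among the modes of index $\ge-1$. Hence BCH gives
$$R(hh')=R(h')R(h),\qquad R(gg')=R(g')R(g). \tag{2}$$

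### 2.2. Superspheres and sewing

A *local coordinate* with *centre* $Z$ is a germ $H=h\sigma_Z$, with $h$ as above. The moduli space $SK(n)$ consists of tuples $Q=(g;H_1,\dots,H_n)$, where $g$ is normalized and the centres have distinct bodies, modulo
$$(g;H_1,\dots,H_n)\sim(g\sigma_W;H_1\sigma_W,\dots,H_n\sigma_W).$$
Barron's canonical representative has $Z_n=0$ if $n\ge1$, and $B_{1/2}=B_1=0$ if $n=0$. Her coordinate at $\infty$ is $Ig$, where $I(X)=(1/x,i\varphi/x)$. This $I$ cancels the $I$ in her gluing rule.

Let $Q_1=(H_0;H_1,\dots,H_m)$, $Q_2=(g;K_1,\dots,K_n)$ and $f=H_i$. These *can be sewn* if, for some $0<r_2<r_1$, the maps $f^{-1}$ and $g^{-1}$ extend injectively to $|x|<r_1$ and $|x|>r_2$ respectively, with images containing no other centres. One then glues
$$U=\widehat{\mathbb C}\setminus f^{-1}\{|x|\le r_2\}\quad\text{and}\quad U'=\mathbb C\setminus g^{-1}\{|x|\ge r_1\}$$
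by the rule $f(Z)=g(W)$.

A *welding pair* consists of superconformal maps $F$ on $U$ and $P$ on $U'$ such that $F$ is normalized, $Ff^{-1}=Pg^{-1}$ on $r_2<|x|<r_1$, and the bodies identify the glued sphere with $\widehat{\mathbb C}$. In terms of any welding pair, the sewn supersphere is
$$Q_1\,{}_i\infty_0\,Q_2=(H_0F^{-1};\,H_1F^{-1},\dots,K_1P^{-1},\dots,K_nP^{-1},\dots,H_mF^{-1}), \tag{3}$$
with the $K_jP^{-1}$ replacing the $i$-th entry.

### 2.3. The series $\Gamma$

Let $(a,A)$ and $B$ be the parameters of $f$ and $g$, and put
$$B(s)=s^{2L_0}Bs^{-2L_0}=\sum s^{2j}B_je_{-j}.$$
Consider the even series in the monomials $s^Ne_j$, with $N\ge0$, $N+2j\ge0$, $(N,j)\ne(0,0)$, and $s^Nd$, with $N>0$. They form a Lie algebra that is complete for the positive degree $N+j$, where $j=0$ for $d$. By (B), there is a unique factorization
$$e^{-A}e^{-B(s/a)}=e^{\Psi_-}e^{\Psi_+}e^{\Gamma(s)d}, \tag{4}$$
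where $\Psi_-$ has only negative modes and $\Psi_+$ only nonnegative modes. This defines Barron's $\Gamma$, with $s=t^{1/2}$. Identity (4) holds on $V((s))$, and also on $\Lambda((x))[\varphi][[s]]$ with $d=0$. Clearly $\Gamma=0$ if $A=0$ or $B=0$.

The series $\Gamma$ is independent of the representatives. Translating $Q_1$ does not change $(a,A)$. For $Q_2$, take the $\mathfrak{ns}$-module induced from a vector $\Omega$ with $d\Omega=\Omega$ and $e_j\Omega=0$ for $j\ge-1$. By (4), $e^\Gamma$ is the coefficient of $\Omega$ in $e^{-A}(s/a)^{2L_0}e^{-B}\Omega$. Translating $Q_2$ multiplies $e^{-B}$ on the right by an operator that fixes $\Omega$.

### 2.4. The two categories

In both categories, $V=\bigoplus_{k\in\frac12\mathbb Z}V_k$ has weights bounded below, and each $V_k$ is a $\Lambda$-supermodule with a finite homogeneous basis. Structure maps are even and $\Lambda$-linear. Morphisms are even, graded, $\Lambda$-linear maps preserving the structure. As in [B1, §§6–8], we suppress the choice of Grassmann subalgebra, extending scalars to $\Lambda$. Put $z_{ij}=z_i-z_j-\theta_i\theta_j$, and define $x_{ij}$ likewise.

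An **SG-VOSA** of central charge $c$ has maps $\nu(Q):V^{\otimes n}\to\overline V$, for $Q\in SK(n)$ and $n\ge0$, with the following properties. Here $L_0$ is the grading operator.

- **Grading.** $\nu(\mathrm{id};\Delta_a)=a^{-2L_0}$.
- **Meromorphicity.** For $n\ge1$ and $Z_n=0$, each matrix coefficient of $\nu(Q)(v_1\otimes\dots\otimes v_n)$ is a polynomial in the parameters, the centres, the $a_i^{\pm1}$ and the $z_{ij}^{-1}$. Its pole order along $z_{ij}$ is bounded in terms of $v_i,v_j$ alone.
- **Permutation.** $\nu$ is $S_n$-equivariant.
- **Sewing.** If $Q_1\,{}_i\infty_0\,Q_2$ exists, then $\nu(Q_1)\circ_i s^{2L_0}\nu(Q_2)$ converges absolutely at $s=1$, in each matrix coefficient, to $e^{c\Gamma(1)}\nu(Q_1\,{}_i\infty_0\,Q_2)$.

Barron also asks that $c$ be unique. By §5, Step 2, this is automatic for $V\ne0$. The zero algebra is admitted on both sides or on neither.

An **NS-VOSA** of central charge $c$ has a map $Y:V\otimes V\to V((x))[\varphi]$, an even vector $\mathbf1\in V_0$ and an odd vector $\tau\in V_{3/2}$. One requires that $Y(\mathbf1,X)=1$, and that $Y(v,X)\mathbf1$ is a power series with constant term $v$ (*creation*). One also requires the Jacobi identity
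$$\begin{aligned}&x_0^{-1}\delta\Big(\frac{x_{12}}{x_0}\Big)Y(u,X_1)Y(v,X_2)-(-1)^{|u||v|}x_0^{-1}\delta\Big(\frac{x_{21}}{-x_0}\Big)Y(v,X_2)Y(u,X_1)\\&\qquad=x_1^{-1}\delta\Big(\frac{x_2+x_0+\varphi_1\varphi_2}{x_1}\Big)Y\big(Y(u,(x_0,\varphi_1-\varphi_2))v,X_2\big).\end{aligned} \tag{5}$$
Here $\delta(x)=\sum_{n\in\mathbb Z}x^n$, and binomials are expanded in nonnegative powers of the second variable. Finally,
$$Y(\tau,X)=\sum G_rx^{-r-3/2}+2\varphi\sum L_nx^{-n-2},\qquad Y(G_{-1/2}v,X)=DY(v,X), \tag{6}$$
where the $L_n,G_r$ represent $\mathfrak{ns}$ with $d=c$, and $L_0$ is the grading operator.

## 3. Welding and the convergence of $\Gamma$

Fix a sewable pair as in §2.2. After relabelling and translating, we may assume that $f=H_m$ is centred at $0$ and that $0\notin g^{-1}\{|x|>r_2\}$. We may also assume $a=1$. Indeed, replacing $f$ by $\Delta_a^{-1}f$ and $Q_2$ by $(\Delta_a^{-1}g\Delta_a;K_1\Delta_a,\dots,K_n\Delta_a)$ changes neither the sewn supersphere nor (4).

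Put $\rho=\sqrt{r_1/r_2}>1$ and $g_s=\Delta_sg\Delta_s^{-1}$, so that $g_s^*=e^{B(s)}$. Since $g$ is normalized, $g_s^{-1}$ is jointly holomorphic on $|x|>|s|^2r_2$, including at $s=0$, where it is the identity. Its Taylor coefficients in $s$ are Laurent polynomials. For $|s|<\rho$, we can therefore glue by $f$ and $g_s$ along
$$\mathcal A_s=\{|s|^2r_2<|x|<r_1\}.$$
Call the two pieces $U_s$ and $U_s'$. In particular, $U_0=\widehat{\mathbb C}\setminus\{0\}$ and $U_0'=\{|x|<r_1\}$.

**Lemma 1.** *For $|s|<\rho$ there are welding pairs $(F_s,P_s)$ for $(f,g_s)$, with $P_s(0)=0$, that are jointly holomorphic in $s$ and $x$.*

*Proof.* First consider bodies. The glued surfaces form a holomorphic family over the disc. Locally in $s$, cutting along a fixed circle $|x|=r$ presents it as two families of closed Jordan domains joined along their boundaries. So the family is Hausdorff and proper, and its fibres are Riemann spheres. By Fischer–Grauert it has uniformizing maps that are locally holomorphic in $s$. The conditions $F(x)=x+O(1)$ at $\infty$ and $P(0)=0$ make them unique, so they patch over the disc.

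Modulo $\mathfrak m$, a superconformal map has the form $(b(x),\varphi\sqrt{b'(x)})$. Both pieces are simply connected. Choose $\sqrt{F'}$ to equal $1$ at $\infty$, and choose the sign of $\sqrt{P'}$ to match on the connected annulus. This solves the problem modulo $\mathfrak m$.

Suppose it is solved modulo $\mathfrak m^p$. On the annulus $N_s=F(U_s)\cap P(U_s')$, the map $E=Pg_s^{-1}fF^{-1}$ is then the identity modulo $\mathfrak m^p$. By (A), $E^*=e^{T(k)}$ with $k\equiv0\bmod\mathfrak m^p$.

Cauchy's formula gives a unique splitting $k=k_-+k_+$, where $k_-$ is holomorphic on $F(U_s)$, including $\infty$, and $k_+$ is holomorphic on $P(U_s')$ and vanishes at $x=0$. The contours can be kept fixed locally in $s$, so $k_\pm$ are jointly holomorphic.

Define $E_\pm^*=e^{T(k_\pm)}$. Then $E_-$ is normalized and $E_+$ fixes $0$. Replacing $(F,P)$ by $(E_-F,E_+^{-1}P)$ replaces $E$ by $E_+^{-1}EE_-^{-1}$, which is the identity modulo $\mathfrak m^{2p}$. All coefficients stay in one $\Lambda_L$, so the process terminates. ∎

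**Lemma 2.** *As Taylor series at $s=0$, we have $F^*=e^{\Psi_-}$ and $(P^*)^{-1}=e^{\Psi_+}$.*

*Proof.* The Taylor coefficients of $F$ are holomorphic on $\mathbb C^\times$ and meromorphic at $\infty$. The equation $F=Pg_s^{-1}f$ shows that they are meromorphic at $0$. Hence they are Laurent polynomials, and $F(X)-X$ has only low terms. Since $F_0=P_0f$ has no low terms, $F_0=\mathrm{id}$.

The same equation, together with (4), gives
$$F^*(P^*)^{-1}=f^*(g_s^*)^{-1}=e^{\Psi_-}e^{\Psi_+}$$
on $\Lambda((x))[\varphi][[s]]$. Thus $e^{-\Psi_-}F^*X=e^{\Psi_+}P^*X$. The left side is $X$ plus low terms, and the right side has no low terms. So both equal $X$. ∎

**Proof of Theorem (a).** Let $\omega(\xi,\xi')$ be the coefficient of $d$ in $[\xi,\xi']$. The defining relations give
$$\omega\big(T(k),T(\tilde k)\big)=\operatorname{Res}_x\Big(\tfrac1{12}\alpha'''\tilde\alpha-\tfrac13\mu''\tilde\mu\Big).$$
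Put
$$\vartheta=s\partial_s,\qquad C=e^{-\Psi_-}e^{-A},\qquad \eta=(\vartheta C)C^{-1},\qquad \Xi=CL_0C^{-1}.$$
Since $A$ is independent of $s$, the element $\eta$ has only negative modes. By (4), $Ce^{-B(s)}=e^{\Psi_+}e^{\Gamma d}$. Conjugate $\vartheta-2L_0$, which commutes with $B(s)$, by both sides:
$$\vartheta-\eta-2\Xi=\vartheta-(\vartheta\Gamma)\,d+(\text{nonnegative modes}).$$
So $\vartheta\Gamma$ is twice the coefficient of $d$ in $\Xi$. Since $\vartheta\Xi=[\eta,\Xi]$, we obtain
$$\vartheta^2\Gamma=2\,\omega(\eta,\Xi). \tag{7}$$

By Lemma 2, $C$ acts on functions as the Taylor series of $w_s^*$, where $w_s=fF_s^{-1}:N_s\to\mathcal A_s$. Hence, modulo $d$, the elements $\eta$ and $\Xi$ are the Taylor series of the vector fields on $N_s$ given by
$$\eta X=-(\vartheta F_s)\circ F_s^{-1},\qquad \Xi X=(L_0w_s^{-1})\circ w_s.$$
These fields are jointly holomorphic for all $|s|<\rho$.

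In the formula for $\omega$, replace the residue by $\frac1{2\pi i}\oint dx$ once around $N_s$. The contour can be kept fixed locally in $s$, so the integral is holomorphic on $|s|<\rho$. Near $s=0$ we may use a small circle about $0$, so its Taylor series is $\omega(\eta,\Xi)$. By (7), $\vartheta^2\Gamma$, and hence $\Gamma$, converges for $|s|<\rho$. ∎

## 4. From algebra to geometry

Let $(V,Y,\mathbf1,\tau)$ be an NS-VOSA. Creation gives $\tau=G_{-3/2}\mathbf1$ and $e_j\mathbf1=0$ for $j\ge-1$.

For a Laurent polynomial $k$, (6) gives $T(k)=\frac12\operatorname{Res}_x\partial_\varphi\big(kY(\tau,X)\big)$. Put $u=\tau$ in (5), multiply by $k(X_1)$, and apply $\frac12\operatorname{Res}_{x_0}\operatorname{Res}_{x_1}\partial_{\varphi_1}$. On the right, the delta function substitutes $X_1=\sigma_{X_2}^{-1}(x_0,\varphi_1-\varphi_2)$. Therefore
$$[T(k),Y(v,X)]=Y\big(T(k\circ\sigma_X^{-1})v,X\big), \tag{8}$$
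where $k\circ\sigma_X^{-1}$ is expanded as a power series in its argument.

By (6), $Y(L_{-1}v,X)=\partial_xY(v,X)$. So the case $k=x$ of (8) reads $[L_0,Y(v,X)]=Y(L_0v,X)+(x\partial_x+\frac12\varphi\partial_\varphi)Y(v,X)$. Equivalently,
$$a^{2L_0}Y(v,X)a^{-2L_0}=Y(a^{2L_0}v,\Delta_aX). \tag{9}$$

**Lemma 3.** *Each matrix coefficient of $Y(v_1,X_1)\cdots Y(v_n,X_n)w$ is the expansion in $|x_1|>\dots>|x_n|$ of a function $p/\prod_{i<j}x_{ij}^{N_{ij}}$ that is supersymmetric in the pairs $(v_i,X_i)$. Here $N_{ij}$ depends only on $v_i,v_j$, and $p$ is a Laurent polynomial. If $w=\mathbf1$, then $p$ is a polynomial.*

*Proof.* Take all vectors homogeneous. Applying $\operatorname{Res}_{x_0}x_0^{N_{ij}}$ to (5) shows that $x_{ij}^{N_{ij}}[Y(v_i,X_i),Y(v_j,X_j)]=0$ for large $N_{ij}$. Let $p$ be the matrix coefficient multiplied by $\prod x_{ij}^{N_{ij}}$. In $p$ the operators can be reordered, with Koszul signs.

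Moving the $i$-th operator to the right bounds the powers of $x_i$ from below, by $0$ if $w=\mathbf1$. By (9), $p$ is homogeneous, so it is a Laurent polynomial. Now divide by $\prod x_{ij}^{N_{ij}}$ in $\Lambda((x_1))\cdots((x_n))[\varphi_1,\dots,\varphi_n]$. ∎

For lists $\mathbf v=(v_i)$ and $\mathbf H=(h_i\sigma_{Z_i})$, define $Y[\mathbf v,\mathbf H]:V\to\overline V$ by taking these rational functions for the vectors $R(h_i)v_i$ and evaluating at $X_i=Z_i$. This requires the $z_i$ and $z_{ij}$ to be invertible. The vector $Y[\mathbf v,\mathbf H]\mathbf1$ requires only the $z_{ij}$ to be invertible. We allow scalars in any supercommutative $\Lambda$-algebra.

For coordinates over $\Lambda[[s]]$ such that the left side is defined, we have
$$Y[\mathbf u,\mathbf H]\,s^{2L_0}\,Y[\mathbf v,\mathbf K]\mathbf1=Y[(\mathbf u,\mathbf v),(\mathbf H,\mathbf K\Delta_s^{-1})]\mathbf1, \tag{10}$$
with the right side evaluated in $\Lambda((s))$. For indeterminate centres this follows from (9), because expanding $(z_i-s^2w_j)^{-1}$ in $w_j$ is the same as expanding it in $s$. Each coefficient of $s$ is then an identity of rational functions, into which we substitute the centres.

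**Lemma 4.** *Let $\xi=T(k)$, where $k$ is a Laurent polynomial with coefficients in a nilpotent ideal, and let $F^*=e^\xi$. Then*
$$e^\xi\,Y[\mathbf v,\mathbf H]\,e^{-\xi}=Y[\mathbf v,\mathbf HF]. \tag{11}$$
*If $k$ is a polynomial, then $e^\xi Y[\mathbf v,\mathbf H]\mathbf1=Y[\mathbf v,\mathbf HF]\mathbf1$, and the $z_i$ need not be invertible.*

*Proof.* First take one coordinate $H=h\sigma_X$ with indeterminate centre, and put $\xi_X=T(k\circ\sigma_X^{-1})$. Exponentiating (8) gives
$$e^\xi Y(R(h)v,X)e^{-\xi}=Y(e^{\xi_X}R(h)v,X).$$
Since $\xi_X$ has only modes of index $\ge-1$, (B) gives $e^{\xi_X}=R(\sigma_W)R(p)$, where $W=(w,\psi)$ is nilpotent and $p$ fixes $0$.

As $\sigma_X^*$ commutes with $D$, (1) shows that $e^{\xi_X}$ acts on functions as $(\sigma_XF\sigma_X^{-1})^*$. Hence $\sigma_XF=p\sigma_W\sigma_X$, and so
$$HF=(hp)\sigma_{X'},\qquad X'=\sigma_X^{-1}(W)=(x+w+\psi\varphi,\ \varphi+\psi).$$
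For $W$ independent of $X$, (6) and Taylor's formula give
$$Y(R(\sigma_W)u,X)=e^{w\partial_x+\psi D}Y(u,X)=Y(u,X').$$
Substituting our $W$ and using (2), we get $Y(e^{\xi_X}R(h)v,X)=Y(R(hp)v,X')$. This is (11) for one operator.

Multiply these identities, pass to rational functions by Lemma 3, and evaluate at the centres. If $k$ is a polynomial, no negative powers of the $x_i$ are introduced, and $e^\xi\mathbf1=\mathbf1$. ∎

Now define
$$\nu^Y(g;\mathbf H)(v_1\otimes\dots\otimes v_n)=R(g)^{-1}\,Y[\mathbf v,\mathbf H]\mathbf1. \tag{12}$$

**Proposition 5.** *$(V,\nu^Y)$ is an SG-VOSA of central charge $c$.*

*Proof.* Lemma 4 gives $R(\sigma_W)Y[\mathbf v,\mathbf H]\mathbf1=Y[\mathbf v,\mathbf H\sigma_W]\mathbf1$ for nilpotent $W$. Translations preserve the $z_{ij}$, so the matrix coefficients of both sides are polynomials in $W$. By (C), the identity holds for all $W$. With (2), this shows that (12) is independent of the representative.

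The grading axiom follows from creation. Permutation and meromorphicity follow from Lemma 3. The pole bound is uniform in the parameters because $R(h_i)v_i$ lies in a fixed finite sum of weight spaces.

For sewing, make the reductions of §3. They preserve the series $\nu^Y(Q_1)\circ_m s^{2L_0}\nu^Y(Q_2)$. In particular, by (9), the reduction to $a=1$ just moves $a^{-2L_0}$ from the first factor to the second.

Take $F,P$ from Lemma 1, and put
$$\widetilde P=\Delta_s^{-1}P\Delta_s,\qquad \widetilde\Psi_+=s^{-2L_0}\Psi_+s^{2L_0}.$$
Since $P$ has no low terms, $\widetilde P$ is holomorphic near $\{s=0\}\times\mathbb C$. By Lemma 2, $F^*=e^{\Psi_-}$ and $(\widetilde P^*)^{-1}=e^{\widetilde\Psi_+}$.

The conjugation multiplies $s^Ne_j$ by $s^{2j}$. So the restrictions on $(N,j)$ in §2.3 show that $\Psi_-$ and $\widetilde\Psi_+$ are divisible by $s$ and have finitely many terms modulo each power of $s$. Lemma 4 therefore applies to both, modulo every power of $s$.

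Let $\mathbf H=(H_1,\dots,H_{m-1})$. Using (4), then Lemma 4, then (2) and (10), we obtain in $\overline V((s))$:
$$\begin{aligned}
&\nu^Y(Q_1)\big(\mathbf u\otimes s^{2L_0}\nu^Y(Q_2)\mathbf v\big)\\
&\quad=R(H_0)^{-1}\,Y[\mathbf u,\mathbf H]\;e^{-A}s^{2L_0}e^{-B}\;Y[\mathbf v,\mathbf K]\mathbf1\\
&\quad=e^{c\Gamma(s)}R(H_0)^{-1}\,Y[\mathbf u,\mathbf H]\;e^{\Psi_-}s^{2L_0}e^{\widetilde\Psi_+}\;Y[\mathbf v,\mathbf K]\mathbf1\\
&\quad=e^{c\Gamma(s)}R(H_0)^{-1}e^{\Psi_-}\,Y[\mathbf u,\mathbf HF^{-1}]\;s^{2L_0}\;Y[\mathbf v,\mathbf K\widetilde P^{-1}]\mathbf1\\
&\quad=e^{c\Gamma(s)}R(H_0F^{-1})^{-1}\,Y[(\mathbf u,\mathbf v),(\mathbf HF^{-1},\mathbf K\Delta_s^{-1}P^{-1})]\mathbf1.
\end{aligned} \tag{13}$$
The last line is $e^{c\Gamma(s)}$ times the Laurent expansion at $s=0$ of $\nu^Y(Q(s))(\mathbf u\otimes\mathbf v)$, where
$$Q(s)=(H_0F_s^{-1};\ \mathbf HF_s^{-1},\ \mathbf K\Delta_s^{-1}P_s^{-1}).$$

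For $0<|s|<\rho$, Lemma 1 shows that the centres of $Q(s)$ have distinct bodies, and that its centres and parameters are holomorphic in $s$. By meromorphicity and Theorem (a), each matrix coefficient of (13) is thus the Laurent series of a holomorphic function on $0<|s|<\rho$. It therefore converges absolutely at $s=1$. Finally, $Q(1)=Q_1\,{}_m\infty_0\,Q_2$ by (3). ∎

## 5. From geometry to algebra

Let $(V,\nu)$ be an SG-VOSA of central charge $c$. Two kinds of sewing have explicit welding pairs and $\Gamma=0$.

**(S1)** If $g=\mathrm{id}$, take $F=\mathrm{id}$ and $P=f^{-1}$. The sewing replaces $f$ by the list $K_1f,\dots,K_nf$. It always exists if $Q_2=(\mathrm{id})\in SK(0)$, or if $Q_2=(\mathrm{id};h)$ with $h(0)=0$. For $f=\sigma_Z$, it exists when the centres of $Q_2$ are closer to $0$ than every other centre of $Q_1$ is to $Z$.

**(S2)** If $Q_1=(H_0;\Delta_a)$, take $F=\Delta_a^{-1}g^{-1}\Delta_a$ and $P=\Delta_a^{-1}$. The sewing always exists and equals $(H_0\Delta_a^{-1}g\Delta_a;\mathbf K\Delta_a)$.

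**Step 1: the data.** Define
$$\mathbf1=\nu(\mathrm{id}),\qquad Y(u,Z)v=\nu(\mathrm{id};\sigma_Z,\mathrm{id})(u\otimes v).$$
The grading axiom, (S1) and (S2) give
$$a^{-2L_0}\,\nu(g;\mathbf H)=\nu(\Delta_a^{-1}g\Delta_a;\ \Delta_a^{-1}\mathbf H\Delta_a)\circ(a^{-2L_0})^{\otimes n}.$$
Compare powers of $a$, using meromorphicity. First, $\mathbf1\in V_0$. Next, the coefficient in $Y(u,Z)v$ of a monomial of degree $p$ has weight $\operatorname{wt}u+\operatorname{wt}v+p$. Hence $Y(u,X)v\in V((x))[\varphi]$.

Finally, for $h^*=e^{-A}$ and $g^*=e^B$, the coefficient in $\nu(g;h)$ of each monomial in the $A_j,B_j$ is a homogeneous operator on $V$. These coefficients are unique by (C). Define a linear map $\pi:\mathfrak{ns}\to\operatorname{End}V$ by
$$\nu(g;h)=1-\pi(A)-\pi(B)+(\text{higher order terms}),$$
with $\pi(L_0)$ the grading operator and $\pi(d)=c$. Put $\tau=\pi(G_{-3/2})\mathbf1$, an odd vector of weight $\frac32$.

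**Step 2: $\pi$ is a representation and determines $\nu$ on $SK(1)$.** Let $\mathfrak n$ be the Lie algebra of finite even combinations of the $e_j$ and $d$ with coefficients in $\mathfrak m$. It is locally nilpotent, so BCH defines a group $\exp\mathfrak n$.

Call $Q=(g;h)$ *nilpotent* if $A,B\in\mathfrak n$ and $a\in1+\mathfrak m$. For such $Q$, put
$$\ell(Q)=e^{-B}e^{-A}a^{-2L_0}\in\exp\mathfrak n.$$
By (B), each element of $\exp\mathfrak n$ is uniquely $\ell(Q)e^{\gamma d}$. By (S1), $\nu(g;\Delta_ah)=\nu(g;h)a^{-2L_0}$ for all $g,h,a$. Together with Step 1, this shows that $\nu(Q)$ maps $V$ to $V$ when $Q$ is nilpotent.

The coordinates of a nilpotent $Q$ are Laurent polynomials with identity body, so any two such superspheres can be sewn. In this case (4) is polynomial in $s$. At $s=1$ it supplies the welding pair $F^*=e^{\Psi_-}$, $(P^*)^{-1}=e^{\Psi_+}a^{-2L_0}$. Thus (3) and (4) give
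$$\ell(Q_1)\ell(Q_2)=\ell(Q_1\,{}_1\infty_0\,Q_2)\,e^{\Gamma(1)d}.$$
The sewing axiom now says that
$$\Pi\big(\ell(Q)e^{\gamma d}\big)=e^{c\gamma}\nu(Q)$$
is a representation of $\exp\mathfrak n$.

For $\xi\in\mathfrak n$, the one-parameter group $t\mapsto\Pi(e^{t\xi})$ is polynomial in $t$ and has derivative $\pi(\xi)$ at $0$. Hence $\Pi(e^\xi)=e^{\pi(\xi)}$. Apply $\Pi$ to
$$e^{t\xi}e^{t'\xi'}e^{-t\xi}=\exp(t'e^{t\operatorname{ad}\xi}\xi')$$
and compare coefficients of $tt'$. This gives $[\pi\xi,\pi\xi']=\pi[\xi,\xi']$. By (C), $\pi$ is a representation of $\mathfrak{ns}$ with $d=c$. We drop $\pi$ from the notation.

We have also shown that $\nu(g;h)=R(g)^{-1}R(h)$ for nilpotent $(g;h)$. Both sides depend on $a$ through the right factor $a^{-2L_0}$, and their matrix coefficients are polynomial in the other parameters. By (C), the identity holds on all of $SK(1)$. Translating gives
$$\nu(g;h\sigma_W)=R(g)^{-1}R(\sigma_W)R(h). \tag{14}$$

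**Step 3: the vertex operator axioms.** Sew $(\mathrm{id})\in SK(0)$ into each puncture of $(\mathrm{id};\sigma_Z,\mathrm{id})$. By (S1) and (14),
$$Y(\mathbf1,Z)=1,\qquad Y(v,Z)\mathbf1=e^{zL_{-1}+\theta G_{-1/2}}v.$$
These are the vacuum and creation axioms.

Let $\Phi=\nu(\mathrm{id};\sigma_{Z_1},\sigma_{Z_2},\mathrm{id})(u\otimes v\otimes w)$ and $Z_0=(z_{12},\theta_1-\theta_2)$. The matrix coefficients of $\Phi$ are rational, with poles only along $z_1$, $z_2$ and $z_{12}$. By (S1) and the permutation axiom, $\Phi$ has the expansions
$$\begin{array}{ll}
Y(u,Z_1)Y(v,Z_2)w&\text{for }|z_1|>|z_2|>0,\\
(-1)^{|u||v|}Y(v,Z_2)Y(u,Z_1)w&\text{for }|z_2|>|z_1|>0,\\
Y(Y(u,Z_0)v,Z_2)w&\text{for }|z_2|>|z_{12}|>0.
\end{array}$$
For $p,q\in\mathbb Z$, the residues of $z_{12}^{\,p}z_1^q\,\Phi\,dz_1$ at $\infty$, $0$ and $z_2$ sum to zero. Computed from the three expansions, this relation is the coefficient of $x_0^{-p-1}x_1^{-q-1}$ in (5). So the Jacobi identity holds.

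For $v=\mathbf1$, the first and third expansions give
$$Y(e^{z_0L_{-1}+\theta_0G_{-1/2}}u,Z_2)=Y\big(u,(z_2+z_0+\theta_0\theta_2,\ \theta_2+\theta_0)\big).$$
The coefficient of $\theta_0$ at $z_0=0$ is the derivative property in (6).

**Step 4: the field of $\tau$.** Let $\varepsilon\in\Lambda$ be odd and put $k=2\varphi\varepsilon/x$, so that $T(k)=\varepsilon G_{-3/2}$. Define $g^*=1-T(k)$. By (S1) and (14), the element $(g)\in SK(0)$ has
$$\nu(g)=\nu(g;\mathrm{id})\mathbf1=\mathbf1+\varepsilon\tau.$$
Sew it into the first puncture of $(\mathrm{id};\sigma_Z,\mathrm{id})$. Here $\Gamma=0$, and a welding pair is $F=\sigma_Z^{-1}g^{-1}\sigma_Z$, $P=\sigma_Z^{-1}$. We have
$$F^*=1+T(l),\qquad l=k\circ\sigma_Z=\frac{2(\varphi-\theta)\varepsilon}{x-z}.$$
The sewn supersphere is $(F^{-1};F^{-1})$, with the germs taken at $\infty$ and near $0$. Let $l_\infty$ and $l_0$ be the expansions of $l$ at $\infty$ and $0$. The sewing axiom and (14) give
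$$1+\varepsilon Y(\tau,Z)=(1+T(l_\infty))(1-T(l_0))=1+T(l_\infty-l_0).$$
Since $l_\infty-l_0=2(\varphi-\theta)\varepsilon\sum_{n\in\mathbb Z}x^nz^{-n-1}$, this says
$$\varepsilon Y(\tau,Z)=\varepsilon\Big(\sum G_rz^{-r-3/2}+2\theta\sum L_nz^{-n-2}\Big).$$
As $\varepsilon$ is arbitrary, (6) holds. Thus $(V,Y,\mathbf1,\tau)$ is an NS-VOSA of central charge $c$.

## 6. Proof of Theorem (b)

**The constructions are mutually inverse.** Start with an NS-VOSA. By (12), Step 1 applied to $\nu^Y$ returns the original $\mathbf1$, $Y$ and $\mathfrak{ns}$-action. Hence it also returns $\tau=G_{-3/2}\mathbf1$.

Conversely, start with $\nu$ and construct $Y$ as in §5. Both $\nu$ and $\nu^Y$ satisfy the SG-VOSA axioms. They agree on $(\mathrm{id})$ and $(\mathrm{id};\sigma_Z,\mathrm{id})$ by definition, and on $SK(1)$ by (14). From these superspheres, (S1) and (S2) produce all of $SK(0)$, and every element of $SK(n)$ with $|z_1|>\dots>|z_{n-1}|>0$ and $Z_n=0$. So $\nu=\nu^Y$ on these elements, and hence everywhere by meromorphicity.

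**Morphisms.** A map preserving $Y$, $\mathbf1$ and $\tau$ commutes with $\mathfrak{ns}$, so it preserves (12). A map preserving $\nu$ preserves the data of Step 1. The two constructions, acting as the identity on morphisms, are therefore mutually inverse functors.

**Removing the odd variable.** This step is due to Barron [B4]; we include the argument. An NS-VOSA without odd variables satisfies the axioms of §2.4 with all odd variables set to zero, and with derivative property $Y(L_{-1}v,x)=\partial_xY(v,x)$. Setting $\varphi=0$ in an NS-VOSA gives such an algebra. With $G=G_{-1/2}$, (6) forces
$$Y(v,(x,\varphi))=Y(e^{\varphi G}v,x).$$

Conversely, take this formula as a definition. The residue in $x_0$ and $x_1$ of the ordinary Jacobi identity gives $[G,Y(v,x)]=Y(Gv,x)$. The vacuum and creation axioms and (6) follow directly, and $e^{\varphi G}$ is an automorphism of $Y(\cdot,x)$. Since $e^{\varphi_2G}e^{(\varphi_1-\varphi_2)G}=e^{\varphi_1\varphi_2L_{-1}}e^{\varphi_1G}$, we get
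$$Y\big(Y(u,(x_0,\varphi_1-\varphi_2))v,X_2\big)=Y\big(Y(e^{\varphi_1G}u,\,x_0+\varphi_1\varphi_2)\,e^{\varphi_2G}v,\ x_2\big).$$
So (5) is the ordinary Jacobi identity for $e^{\varphi_1G}u$ and $e^{\varphi_2G}v$, with $x_0$ replaced by $x_0+\varphi_1\varphi_2$. The two structures have the same morphisms. This completes the proof. ∎

**Remark.** One may instead allow infinite sums in $\Lambda$, with coefficientwise convergence. Then §§3–4 apply after setting $\zeta_i=0$ for $i>L$, for each $L$. Sections 5 and 6 are unchanged, with $\mathfrak m$ still denoting the finite sums with zero body.
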